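\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\tA}{\mathtt{A}}
\newcommand{\tI}{\mathtt{I}}
\newcommand{\tJ}{\mathtt{J}}
\newcommand{\ev}{\mathtt{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\GW}{\mathrm{GW}}

\title{On Kato's quotient map between quantum $K$-groups\\ of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

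\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kato's theorem that the equivariant small quantum
$K$-ring of $G/B$ maps onto that of $G/P$, with Schubert classes going to
Schubert classes and the Novikov variables of the fibers going to $1$. It rests
on one fact: a three-point $K$-theoretic Gromov--Witten invariant of $G/B$
equals the corresponding invariant of $G/P$ once its degree pairs to at least
$2$ with the simple roots of the Levi factor of $P$. The same fact gives the
finiteness of the quantum product, which we therefore do not assume.
\end{abstract}
\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Kato, selon lequel l'anneau de
$K$-th\'eorie quantique \'equivariante de $G/B$ se surjecte sur celui de $G/P$.
Elle repose sur la stabilisation des invariants de Gromov--Witten en grand
degr\'e le long des fibres, qui entra\^ine aussi la finitude du produit
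quantique.
\end{abstract}

\section*{Introduction}

Fix a simply connected simple complex algebraic group $G$ and subgroups
$H\subset B\subset P$, where $H$ is a maximal torus, $B$ is a Borel subgroup, and
$P$ is parabolic. Givental~\cite{Giv00} and Lee~\cite{Lee04} deformed the product
of $K_H(G/P)$ to a product $\star$ whose structure constants are power series in
the Novikov variables. We write $qK_H(G/P)$ for the module of polynomials in these
variables with coefficients in $K_H(G/P)$. It is closed under $\star$ by the
finiteness theorem of Anderson--Chen--Tseng~\cite{ACT22} and
Kato~\cite{Kat18,Kat19}.

The purpose of this paper is to derive the following theorem, together with the
finiteness theorem, directly from the definition of $\star$.

\begin{fthm}[Kato~\cite{Kat19}; $\doteq$ Theorem~\ref{main}]\label{fmain}
The push-forward along $\pi:G/B\to G/P$, extended by sending each Novikov monomial
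$Q^{\beta}$ to $Q^{\pi_*\beta}$, is a surjective homomorphism of
$K_H(\pt)$-algebras
\[
qK_H(G/B)\twoheadrightarrow qK_H(G/P).
\]
It carries Schubert classes to Schubert classes, and it factors through
$qK_H(G/P')$ whenever $B\subset P'\subset P$.
\end{fthm}

We know of two earlier proofs. That of Kato identifies $qK_H(G/P)$, after
localization, with a $K$-group of a semi-infinite flag manifold. It relies on the
normality and the rational singularities of quasi-map spaces, on $q$-shift
operators, and on the finiteness theorem. That of Chow--Leung~\cite{CL22} maps the
$K$-homology of the affine Grassmannian to both rings. It uses virtual
localization, a degeneration argument, and a Bia{\l}ynicki-Birula decomposition of
moduli stacks of sections of $G/P$-bundles parametrized by affine Bott--Samelson
varieties.

Our proof involves no loop group. It compares the two moduli spaces that define
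the two products, with the following outcome.

\begin{fthm}[$\doteq$ Theorem~\ref{stab}]\label{fstab}
Suppose that $\beta\in H_2(G/B,\Z)$ satisfies $\langle\beta,\al\rangle\ge2$ for
each simple root $\al$ of the Levi factor of $P$. Then the equivariant
$K$-theoretic Gromov--Witten invariants satisfy
\[
\GW^{G/B}_{\beta}(a,b,c)=\GW^{G/P}_{\pi_*\beta}(\pi_*a,\pi_*b,\pi_*c)
\qquad a,b,c\in K_H(G/B).
\]
\end{fthm}

Theorem~\ref{fmain} is obtained by reading the equation that defines $a\star b$ in
a degree that is large along the fibers of $\pi$. This also accounts for the
specialization of Novikov variables to $1$, whose meaning is left open
in~\cite{Kat19}: if the coefficients of a power series are eventually constant,
then multiplying it by a polynomial multiplies that constant by the value of the
polynomial at $1$. The finiteness theorem for $G/B$ needs Theorem~\ref{fstab} only
when $\pi$ is a $\P^1$-bundle.

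Apart from textbook facts about Schubert varieties, we quote three results. These
are the basic geometry of the spaces of stable maps (Theorem~\ref{moduli}),
Koll\'ar's theorem on higher direct images (Theorem~\ref{kollar}), and the
classification of principal bundles on $\P^1$ (Theorem~\ref{harder}). The first
two are also among the inputs of~\cite{Kat19}. We do not revisit the results
of~\cite{Kat19} on semi-infinite flag manifolds and $q$-shift operators.

The work closest to Theorem~\ref{fstab} is the thesis of Rosset~\cite{Ros20}. For
flag varieties of type $A$, it studies the morphism $\widetilde\eta$
of~\eqref{eta} below, and obtains rationally connected fibrations and equalities
of invariants in large degree. Woodward~\cite{Woo05} lifted curves from $G/P$ to
$G/B$ by means of principal bundles on $\P^1$, in one distinguished degree, to
prove Peterson's comparison formula in quantum cohomology; see~\cite{LM14,BCX24}
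for $K$-theoretic versions in line degrees. Buch--Chung--Li--Mihalcea~\cite{BCLM20}
proved the case $P=G$ of Theorem~\ref{fmain} from finiteness and the two-point
invariants, and our last step extends their idea. The use of Koll\'ar's theorem in
this subject is due to Buch--Mihalcea~\cite{BM11}. From
Buch--Chaput--Mihalcea--Perrin~\cite{BCMP13} we take Lemma~\ref{nbhd} and the
device of deducing the unirationality of fibers from generic triviality. What we
add is Theorem~\ref{fstab} in all types, with a uniform bound, and the deduction
of finiteness and of Theorem~\ref{fmain} from it.

Notation and the definition of $\star$ are collected in \S\ref{sec:prelim}. We
prove Theorem~\ref{fstab} in \S\ref{sec:lift}--\ref{sec:stab}, the finiteness for
$G/B$ in \S\ref{sec:fin}, and Theorem~\ref{fmain} in \S\ref{sec:main}. A reader
who takes finiteness as known, as~\cite{Kat19} does, can skip \S\ref{sec:fin}. Two
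examples appear in \S\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

Varieties are reduced, irreducible, and defined over $\C$. In particular, a fiber
is called unirational only if it is nonempty and irreducible. We set
$R:=K_H(\pt)$ and write $\chi$ for the $R$-valued Euler characteristic. Our
$K$-groups have integer coefficients; tensoring with $\C$ gives the statements in
the form of~\cite{Kat19}. The index $\tJ$ introduced below is dropped when
$\tJ=\emptyset$.

\subsection{Root data and Schubert classes}

The facts in this subsection can be found in~\cite{BK05,GK08}.

Let $\al_i$, $\al_i^\vee$, $\varpi_i$, $s_i$ ($i\in\tI$) be the simple roots,
simple coroots, fundamental weights, and simple reflections, the roots of $B$ being
positive. Let $W$ be the Weyl group, with length function $\ell$ and longest
element $w_0$. For $w\in W$, we put
\[
\tA(w):=\{i\in\tI\mid \ell(ws_i)>\ell(w)\}.
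\]

A subset $\tJ\subset\tI$ determines the subgroup
$W_\tJ:=\langle s_j\mid j\in\tJ\rangle$, the parabolic subgroup
$P(\tJ):=BW_\tJ B$, and the Zariski locally trivial fibration
\[
\pi_\tJ:\sB=G/B\longrightarrow\sB_\tJ:=G/P(\tJ).
\]
We identify $H_2(\sB_\tJ,\Z)$ with $Q^\vee_\tJ:=\bigoplus_{i\notin\tJ}\Z\al_i^\vee$
so that the line bundle $G\times^{P(\tJ)}\C_{-\lambda}$ has degree
$\langle\beta,\lambda\rangle$ on $\beta$. The effective classes form
$Q^\vee_{\tJ,+}:=\sum_{i\notin\tJ}\Z_{\ge0}\al_i^\vee$. The map $\pi_\tJ$ sends
$\beta\in Q^\vee$ to the class $[\beta]_\tJ$ obtained by deleting the terms
$\al_j^\vee$ with $j\in\tJ$.

For $w\in W$, the Schubert variety
$\sB_\tJ(w):=\overline{Bw_0wP(\tJ)/P(\tJ)}$ depends only on the coset $wW_\tJ$.
Its codimension is the length of the shortest element $[w]_\tJ$ of this coset, and
$w=[w]_\tJ$ holds exactly when $\tJ\subset\tA(w)$. A Schubert variety has rational
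singularities, and a unipotent subgroup of $B$ acts simply transitively on its open
$B$-orbit. The classes $\cO^w_\tJ:=[\cO_{\sB_\tJ(w)}]$, indexed by $W/W_\tJ$, form
an $R$-basis of $K_H(\sB_\tJ)$, and the pairing $\chi(a\cdot b)$ on this module is
nondegenerate. We have $\pi_\tJ^{-1}(\sB_\tJ(w))=\sB([w]_\tJ)$ and
\begin{equation}\label{pushpull}
(\pi_\tJ)_*\cO^w=\cO^w_\tJ,\qquad \pi_\tJ^*\cO^w_\tJ=\cO^{[w]_\tJ}.
\end{equation}
Thus $\pi_\tJ^*$ is injective, and its image is spanned by the $\cO^w$ with
$\tJ\subset\tA(w)$.

\subsection{Spaces of stable maps}

For $\beta\in Q^\vee_{\tJ,+}$, let $\sM_\tJ(\beta)$ be the coarse moduli space of
genus zero stable maps to $\sB_\tJ$ of degree $\beta$ with three marked points, and
let $\ev_1,\ev_2,\ev_3$ be its evaluation maps. The maps with irreducible source
form an open subset $\sM^\circ_\tJ(\beta)$. Placing the marked points at
$0,1,\infty$ identifies it with the scheme of morphisms $g:\P^1\to\sB_\tJ$ of
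degree $\beta$.

\begin{thm}[Fulton--Pandharipande~\cite{FP97}, Thomsen~\cite{Tho98},
Kim--Pandharipande~\cite{KP01}]\label{moduli}
The space $\sM_\tJ(\beta)$ is a rational projective variety. It has finite
quotient singularities, hence rational singularities. The subset
$\sM^\circ_\tJ(\beta)$ is dense and smooth, with tangent space
$H^0(\P^1,g^*T\sB_\tJ)$ at $g$.
\end{thm}

\subsection{The quantum product of $\sB_\tJ$}

For $a,b,c\in K_H(\sB_\tJ)$ and $\beta\in Q^\vee_{\tJ,+}$, we define
\begin{align*}
m^\tJ_\beta(a,b)&:=(\ev_3)_*(\ev_1^*a\cdot\ev_2^*b)\in K_H(\sB_\tJ),\\
\GW^\tJ_\beta(a,b,c)&:=\chi(\sM_\tJ(\beta),\ev_1^*a\cdot\ev_2^*b\cdot\ev_3^*c)
=\chi(m^\tJ_\beta(a,b)\cdot c).
\end{align*}
Both are set to zero for $\beta\in Q^\vee_\tJ\setminus Q^\vee_{\tJ,+}$. With the
Novikov variables $Q_i=Q^{\al_i^\vee}$, we form the modules
\[
qK_H(\sB_\tJ):=K_H(\sB_\tJ)[Q_i\mid i\notin\tJ]\ \subset\
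qK^\wedge_H(\sB_\tJ):=K_H(\sB_\tJ)[\![Q_i\mid i\notin\tJ]\!].
\]
We extend $m^\tJ:=\sum_\beta Q^\beta m^\tJ_\beta$ to $qK^\wedge_H(\sB_\tJ)$
bilinearly over $R[\![Q_i\mid i\notin\tJ]\!]$. Since $m_0^\tJ(a,1)=a$, the operator
$m^\tJ(\bullet,1)$ is invertible. The quantum product on $qK^\wedge_H(\sB_\tJ)$ is
defined by
\begin{equation}\label{star}
m^\tJ(a\star b,1)=m^\tJ(a,b).
\end{equation}
Pairing~\eqref{star} with a class $c$ gives the definition
in~\cite{Giv00,Lee04}, since the quantum metric of $a$ and $c$ equals
$\sum_\beta Q^\beta\,\GW^\tJ_\beta(a,1,c)$ by the string equation. The product
$\star$ is commutative and associative, with unit $1=[\cO_{\sB_\tJ}]$.

\section{A comparison of the quantum $K$-groups}

\begin{defn}
Let $\tJ\subset\tI$. We call $\beta\in Q^\vee$ \emph{$\tJ$-large} if
$\langle\beta,\al_j\rangle\ge2$ for every $j\in\tJ$.
\end{defn}

\subsection{Lifts of rational curves}\label{sec:lift}

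\begin{thm}[Koll\'ar~\cite{Kol86}, Theorem~7.1]\label{kollar}
Let $p:Z\to Z'$ be a surjective morphism from a smooth projective variety to a
projective variety with rational singularities. If the general fiber $F$ is
connected and $H^{>0}(F,\cO_F)=0$, then $p_*\cO_Z=\cO_{Z'}$ and the higher direct
images of $\cO_Z$ vanish.
\end{thm}

\begin{cor}[cf.~\cite{BM11}, Theorem~3.1]\label{push}
Let $p:Z\to Z'$ be an equivariant morphism of projective $H$-varieties with
rational singularities, and let $Z^\circ\subset Z$ be a dense open subset. If
$p^{-1}(z)\cap Z^\circ$ is unirational for general $z\in Z'$, then
$p_*[\cO_Z]=[\cO_{Z'}]$ as equivariant classes.
\end{cor}

\begin{proof}
The map $p$ is dominant, hence surjective. Take a projective resolution
$\widetilde Z\to Z$ and a dense open set $V\subset Z^\circ$ over which it is an
isomorphism. Let $F\subset\widetilde Z$ be the fiber over a general $z$. It is
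smooth of pure dimension $\dim Z-\dim Z'$, and $F\setminus V$ has smaller dimension
because $\dim(\widetilde Z\setminus V)<\dim Z$. So $F\cap V$ is dense in $F$. It is
also open in $p^{-1}(z)\cap Z^\circ$. Hence $F$ is unirational, and
$H^{>0}(F,\cO_F)=0$. We apply Theorem~\ref{kollar} to $\widetilde Z\to Z'$. As $Z$
has rational singularities, we find that the higher direct images of $\cO_Z$ under
$p$ vanish, and that the canonical (hence equivariant) map
$\cO_{Z'}\to p_*\cO_Z$ is an isomorphism.
\end{proof}

\begin{thm}[Grothendieck~\cite{Gro57}, Harder~\cite{Har68}; see~\cite{Ans18},
Theorem~1.1]\label{harder}
Let $L$ be a connected reductive group over $\C$ with a maximal torus $T$, and let
$\Bbbk\supset\C$ be a field. Every Zariski locally trivial principal $L$-bundle on
$\P^1_{\Bbbk}$ is induced from $\cO(1)$ by a cocharacter of $T$. In particular, it
is the base change of a principal $L$-bundle on $\P^1_\C$.
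\end{thm}

In the rest of this subsection, we fix $\tJ\subset\tI$ and a $\tJ$-large class
$\beta\in Q^\vee_+$, and we write $\pi=\pi_\tJ$. Composing a stable map with $\pi$
and stabilizing gives a $G$-equivariant morphism
$\eta:\sM(\beta)\to\sM_\tJ([\beta]_\tJ)$ that is compatible with the evaluation
maps. It yields
\begin{equation}\label{eta}
\widetilde\eta:=(\eta,\ev_1,\ev_2,\ev_3):\ \sM(\beta)\longrightarrow
\sN:=\sM_\tJ([\beta]_\tJ)\times_{\sB_\tJ^3}\sB^3.
\end{equation}
The space $\sN$ is a Zariski locally trivial bundle over $\sM_\tJ([\beta]_\tJ)$
with fiber $(P(\tJ)/B)^3$. It is therefore a projective variety with rational
singularities, and its part over $\sM^\circ_\tJ([\beta]_\tJ)$ is smooth.

\begin{lem}\label{surj}
The maps $\widetilde\eta$ and $\eta$ are surjective.
\end{lem}

\begin{proof}
It is enough to show that the differential of $\widetilde\eta$ is surjective at a
point $f\in\sM^\circ(\beta)$. Put $g=\pi\circ f$ and consider
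\[
0\to f^*T_\pi\to f^*T\sB\to g^*T\sB_\tJ\to0,\qquad
T_\pi=G\times^B(\mathrm{Lie}\,P(\tJ)/\mathrm{Lie}\,B).
\]
The bundle $f^*T_\pi$ is filtered by line bundles of degrees
$\langle\beta,\al\rangle$, where $\al$ runs over the positive roots in the span of
$\{\al_j\}_{j\in\tJ}$. These degrees are at least $2$, so $H^1$ vanishes for both
$f^*T_\pi$ and $f^*T_\pi\otimes\cO(-3)$.

A tangent vector to $\sN$ at $\widetilde\eta(f)$ consists of a section $\xi$ of
$g^*T\sB_\tJ$ and of lifts of $\xi(0),\xi(1),\xi(\infty)$ to the fibers of
$f^*T\sB$. By the first vanishing, $\xi$ lifts to a section of $f^*T\sB$. By the
second, we can add a section of $f^*T_\pi$ so that the lift takes the three
prescribed values.
\end{proof}

\begin{lem}\label{rankone}
If $\tJ=\{j\}$, then $\widetilde\eta_*[\cO_{\sM(\beta)}]=[\cO_\sN]$.
\end{lem}

\begin{proof}
In the irreducible $G$-module of highest weight $\varpi_j$, the highest weight line
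generates a two-dimensional $P(\tJ)$-module. Let $\mathcal V$ be the associated
vector bundle on $\sB_\tJ$. Then $\sB$ is the bundle of lines in $\mathcal V$, with
tautological line bundle $G\times^B\C_{\varpi_j}$. The lifts $f\in\sM^\circ(\beta)$
of a given $g\in\sM^\circ_\tJ([\beta]_\tJ)$ are thus the line subbundles of
$g^*\mathcal V$ of degree $-\langle\beta,\varpi_j\rangle$. These are given by the
nowhere vanishing elements of
\[
H^0\bigl(\P^1,\,g^*\mathcal V\otimes\cO(\langle\beta,\varpi_j\rangle)\bigr),
\]
up to scalars. Prescribing $f(0),f(1),f(\infty)$ imposes linear conditions on this
space. Hence every fiber of $\widetilde\eta|_{\sM^\circ(\beta)}$ is the image of an
open subset of a vector space. The general fiber is nonempty by Lemma~\ref{surj},
so it is unirational, and Corollary~\ref{push} applies.
\end{proof}

\begin{lem}\label{general}
For every $\tJ$, we have
$\eta_*[\cO_{\sM(\beta)}]=[\cO_{\sM_\tJ([\beta]_\tJ)}]$.
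\end{lem}

\begin{proof}
We show that $\eta$ is generically a product. Let $N$ be the unipotent radical of
$P(\tJ)$, and let $L=P(\tJ)/N$. Then $\mathcal E:=G/N$ is a Zariski locally trivial
principal $L$-bundle on $\sB_\tJ$, and $\sB=\mathcal E\times^L(P(\tJ)/B)$. Put
$S=\sM^\circ_\tJ([\beta]_\tJ)$, and let $\mathbf g:S\times\P^1\to\sB_\tJ$ be the
universal map.

By Theorem~\ref{harder} with $\Bbbk=\C(S)$, the restriction of
$\mathbf g^*\mathcal E$ to $\P^1_\Bbbk$ is isomorphic to the base change of a
principal $L$-bundle $E$ on $\P^1_\C$. This isomorphism extends over $U\times\P^1$
for some dense open $U\subset S$. Over $U\times\P^1$, the pull-back of the
fibration $\pi$ by $\mathbf g$ is then $U\times Y$, where
$Y:=E\times^L(P(\tJ)/B)\to\P^1$.

To lift a family of maps in $U$ to $\sB$ is thus to give a family of sections of
$Y$. In other words, the scheme of morphisms $f:\P^1\to\sB$ with $\pi\circ f\in U$
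is isomorphic over $U$ to $U\times\mathrm{Sec}(Y/\P^1)$, where $\mathrm{Sec}$
denotes the scheme of sections. The degree of $f$ is locally constant and $U$ is
connected. Therefore
\[
\eta^{-1}(U)\cap\sM^\circ(\beta)\cong U\times F\qquad\text{over }U
\]
for an open and closed subscheme $F\subset\mathrm{Sec}(Y/\P^1)$. The left side is
an open subset of the rational variety $\sM(\beta)$, and it is nonempty by
Lemma~\ref{surj}. It maps onto $F$, so $F$ is unirational, and
Corollary~\ref{push} applies.
\end{proof}

\subsection{Comparison of Gromov--Witten invariants}\label{sec:stab}

\begin{thm}\label{stab}
Let $\tJ\subset\tI$ and $\pi=\pi_\tJ$. For every $\tJ$-large $\beta\in Q^\vee$ and
all $a,b,c\in K_H(\sB)$, we have
\begin{align}
\GW_\beta(a,b,c)&=\GW^\tJ_{[\beta]_\tJ}(\pi_*a,\pi_*b,\pi_*c),\label{GWeq}\\
m_\beta(a,b)&=\pi^*\,m^\tJ_{[\beta]_\tJ}(\pi_*a,\pi_*b).\label{meq}
\end{align}
\end{thm}

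\begin{proof}
By the projection formula and the nondegeneracy of the pairing, \eqref{meq}
follows from~\eqref{GWeq}.

If $[\beta]_\tJ$ is not effective, then neither is $\beta$, and both sides
of~\eqref{GWeq} are zero. Suppose that $[\beta]_\tJ$ is effective. Then
$\beta':=\beta-[\beta]_\tJ\in\sum_{j\in\tJ}\Z\al_j^\vee$ satisfies
$\langle\beta',\al_j\rangle\ge\langle\beta,\al_j\rangle>0$ for $j\in\tJ$. The
inverse of a Cartan matrix of finite type has nonnegative entries, so $\beta'$ and
$\beta$ are effective. We are now in the setting of \S\ref{sec:lift}.

Assume first that $\tJ=\{j\}$. By Lemma~\ref{rankone} and the projection formula,
$\GW_\beta(a,b,c)$ is the Euler characteristic of the pull-back of
$a\boxtimes b\boxtimes c$ from $\sB^3$ to $\sN$. The map $\sB^3\to\sB_\tJ^3$ is
flat and proper. By base change and the K\"unneth formula, the push-forward of this
class from $\sN$ to $\sM_\tJ([\beta]_\tJ)$ is
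$\ev_1^*\pi_*a\cdot\ev_2^*\pi_*b\cdot\ev_3^*\pi_*c$. This proves~\eqref{GWeq}.

For general $\tJ$, we may take $(a,b,c)=(\cO^u,\cO^v,\cO^w)$ by linearity. For each
$j\in\tJ$, the class $\beta$ is $\{j\}$-large. By the first case
and~\eqref{pushpull}, the left side of~\eqref{GWeq} does not change when one of
$u,v,w$ is multiplied by $s_j$ on the right. Hence both sides depend only on the
cosets of $u,v,w$ modulo $W_\tJ$, and we may take the shortest representatives.
Then $a=\pi^*\pi_*a$ by~\eqref{pushpull}, and likewise for $b$ and $c$. Now
\eqref{GWeq} follows from Lemma~\ref{general} and the projection formula.
\end{proof}

\subsection{The quantum product of $\sB$ is finite}\label{sec:fin}

The next lemma is known. We include the argument for completeness.

\begin{lem}[cf.~\cite{BCMP13}, Proposition~3.2]\label{nbhd}
Let $w\in W$ and $\beta\in Q^\vee_+$. Then $m_\beta(\cO^w,1)=\cO^v$ for some
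$v\in W$ with $\sB(v)\supset\sB(w)$. We have $v=w$ if and only if
$\beta\in\sum_{i\in\tA(w)}\Z_{\ge0}\al_i^\vee$.
\end{lem}

\begin{proof}
A $B$-equivariant morphism to a Schubert variety is a product over the open orbit,
because a subgroup of $B$ acts simply transitively on that orbit. Translating by
$G$, we see that $\ev_1:\sM(\beta)\to\sB$ is Zariski locally trivial. By
Theorem~\ref{moduli}, its fiber is a unirational variety with rational
singularities. The same then holds for $Z:=\ev_1^{-1}(\sB(w))$, and
$\ev_1^*\cO^w=[\cO_Z]$ by flatness. The image $\ev_3(Z)$ is closed, irreducible,
and $B$-stable, so it equals some $\sB(v)$. The map $\ev_3:Z\to\sB(v)$ is a product
over the open orbit, so its general fiber is unirational. Corollary~\ref{push}
gives $m_\beta(\cO^w,1)=\cO^v$.

Through each point of $\sB$ there is a map $\P^1\to\sB$ of any given effective
degree. By attaching it as an unmarked tail, we can raise the degree of a stable
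map without changing its values at the marked points. Starting from constant maps,
we get $\sB(v)\supset\sB(w)$. If $\al_i^\vee$ occurs in $\beta$ for some
$i\notin\tA(w)$, we start instead from the fibers of $\pi_{\{i\}}$, which have
degree $\al_i^\vee$, and get
\[
\sB(v)\supset\pi_{\{i\}}^{-1}(\sB_{\{i\}}(w))=\sB(ws_i)\supsetneq\sB(w).
\]
Otherwise $[\beta]_{\tA(w)}=0$, and each stable map of degree $\beta$ lands in a
fiber of $\pi_{\tA(w)}$. As $w=[w]_{\tA(w)}$, the variety $\sB(w)$ is a union of
such fibers, so $v=w$.
\end{proof}

\begin{thm}[\cite{ACT22} and~\cite{Kat18}]\label{finite}
For $a,b\in K_H(\sB)$, we have $a\star b\in qK_H(\sB)$.
\end{thm}

\begin{proof}
Define $R[\![Q_i\mid i\in\tI]\!]$-linear operators $D$ and $\Theta$ on
$qK_H^\wedge(\sB)$ by
\[
D(\cO^w):=\prod_{i\in\tA(w)}(1-Q_i)\cdot\cO^w,\qquad
\Theta:=D\circ m(\bullet,1).
\]
We claim that $D(m(a,b))$ is a polynomial for all $a,b\in K_H(\sB)$. Let
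$c_w(\gamma)\in R$ be the coefficient of $\cO^w$ in $m_\gamma(a,b)$. The
coefficient of $Q^\beta\cO^w$ in $D(m(a,b))$ is
\begin{equation}\label{alt}
\sum_{\mathtt S\subset\tA(w)}(-1)^{|\mathtt S|}\,c_w(\beta_{\mathtt S}),\qquad
\beta_{\mathtt S}:=\beta-\sum_{i\in\mathtt S}\al_i^\vee .
\end{equation}
Suppose that $\langle\beta,\al_j\rangle\ge4$ for some $j\in\tI$. Then every
$\beta_{\mathtt S}$ is $\{j\}$-large. By~\eqref{meq}, the class
$m_{\beta_{\mathtt S}}(a,b)$ lies in the image of $\pi_{\{j\}}^*$ and depends only
on $\mathtt S\setminus\{j\}$. If $j\notin\tA(w)$, the first property makes each
term of~\eqref{alt} zero. If $j\in\tA(w)$, the second makes the terms cancel in
pairs. So~\eqref{alt} can be nonzero only when $\langle\beta,\al_j\rangle\le3$ for
all $j\in\tI$. There are finitely many such $\beta\in Q^\vee_+$, because the sum of
the coordinates of $\beta$ is
$\langle\beta,\sum_i\varpi_i\rangle=\frac12\sum_{\al>0}\langle\beta,\al\rangle$,
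which is then bounded above. This proves the claim.

Taking $b=1$, we see that the matrix of $\Theta$ in the Schubert basis has
polynomial entries. By Lemma~\ref{nbhd}, the matrix of $m(\bullet,1)$ is triangular
when $W$ is ordered by length, with diagonal entries
$\prod_{i\in\tA(w)}(1-Q_i)^{-1}$. Hence $\Theta$ is unitriangular, and
$\Theta^{-1}$ has polynomial entries as well. By~\eqref{star}, we have
\begin{equation}\label{formula}
a\star b=\Theta^{-1}\bigl(D(m(a,b))\bigr),
\end{equation}
which is a polynomial.
\end{proof}

\subsection{Comparison of the quantum products}\label{sec:main}

\begin{thm}[\cite{Kat19}, Theorem~2.19]\label{main}
Let $\tJ\subset\tI$. The module $qK_H(\sB_\tJ)$ is closed under $\star$, and the
$R$-linear map
\[
\phi_\tJ:qK_H(\sB)\longrightarrow qK_H(\sB_\tJ),\qquad
Q^\beta\cO^w\longmapsto Q^{[\beta]_\tJ}\cO^w_\tJ\quad(w\in W,\ \beta\in Q^\vee_+),
\]
is a surjective homomorphism of $R$-algebras. For $\tJ'\subset\tJ$, it is the
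composite of $\phi_{\tJ'}$ with a surjective $R$-algebra homomorphism
$qK_H(\sB_{\tJ'})\to qK_H(\sB_\tJ)$.
\end{thm}

\begin{proof}
By~\eqref{pushpull}, the map $\phi_\tJ$ agrees on $K_H(\sB)$ with $\pi_*$, where
$\pi=\pi_\tJ$. Let $a,b\in K_H(\sB)$. By Theorem~\ref{finite}, we can write
$a\star b=\sum_{\gamma\in\Gamma}Q^\gamma x_\gamma$ with $x_\gamma\in K_H(\sB)$ and a
finite set $\Gamma\subset Q^\vee_+$. Comparing coefficients in~\eqref{star} gives
\begin{equation}\label{coef}
\sum_{\gamma\in\Gamma}m_{\beta-\gamma}(x_\gamma,1)=m_\beta(a,b)\qquad
\beta\in Q^\vee .
\end{equation}
Let $\nu$ be the sum of the positive coroots in the span of
$\{\al_j^\vee\}_{j\in\tJ}$. It satisfies $[\nu]_\tJ=0$ and
$\langle\nu,\al_j\rangle=2$ for $j\in\tJ$. Given $\delta\in Q^\vee_{\tJ,+}$, we take
$\beta=\delta+n\nu$ with $n$ so large that $\beta$ and all $\beta-\gamma$
($\gamma\in\Gamma$) are $\tJ$-large. We apply~\eqref{meq} to each term
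of~\eqref{coef}. Since $\pi^*$ is injective, we obtain
\[
\sum_{\gamma\in\Gamma}m^\tJ_{\delta-[\gamma]_\tJ}(\pi_*x_\gamma,1)
=m^\tJ_\delta(\pi_*a,\pi_*b).
\]
Multiplying by $Q^\delta$ and summing over $\delta$ yields
\[
m^\tJ(\phi_\tJ(a\star b),1)=m^\tJ(\phi_\tJ(a),\phi_\tJ(b)).
\]
By~\eqref{star}, this says that
$\phi_\tJ(a\star b)=\phi_\tJ(a)\star\phi_\tJ(b)$ in $qK^\wedge_H(\sB_\tJ)$.

The identity extends to all $a,b\in qK_H(\sB)$, because
$\phi_\tJ(Q^\beta x)=Q^{[\beta]_\tJ}\phi_\tJ(x)$ and both products are bilinear in
the Novikov variables. By its definition, $\phi_\tJ$ is surjective and sends $1$ to
$1$. It follows that $qK_H(\sB_\tJ)$ is closed under $\star$ and that $\phi_\tJ$ is
an algebra homomorphism.

Finally, the surjective $R$-linear map
$\psi:Q^\beta\cO^w_{\tJ'}\mapsto Q^{[\beta]_\tJ}\cO^w_\tJ$ satisfies
$\psi\circ\phi_{\tJ'}=\phi_\tJ$. It is an algebra homomorphism because $\phi_\tJ$
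is one and $\phi_{\tJ'}$ is a surjective one.
\end{proof}

\section{Examples: $G=\mathop{SL}(2)$ and $G=\mathop{SL}(3)$}\label{sec:ex}

\begin{itemize}
\item Let $G=\mathop{SL}(2)$, so that $\sB=\P^1$. The class $x=\cO^{s_1}$ of the
$B$-fixed point satisfies $x\cdot x=(1-e^{\al_1})x$. Every nonzero effective degree
is $\tI$-large, so Theorem~\ref{stab} gives
\[
m(x,1)=x+\frac{Q_1}{1-Q_1},\qquad m(x,x)=(1-e^{\al_1})x+\frac{Q_1}{1-Q_1}.
\]
We have $\Theta(1)=1$ and $\Theta(x)=x+Q_1$, and~\eqref{formula} reads
\[
x\star x=\Theta^{-1}\bigl((1-e^{\al_1})x+Q_1\bigr)=(1-e^{\al_1})x+e^{\al_1}Q_1 .
\]
The map $\phi_\tI$ sends $x$ and $Q_1$ to $1$, and turns this relation into
$1\star1=1$.

\item Let $G=\mathop{SL}(3)$ and $\tJ=\{2\}$, so that $\sB_\tJ=\P^2$. The class
$\beta=\al_1^\vee+\al_2^\vee$ has $\langle\beta,\al_2\rangle=1$, and
$\dim\sM(\beta)=7$. Forgetting the $H$-action, we have
\[
\GW_\beta(\cO^{w_0},\cO^{w_0},\cO^{s_1s_2})=0,\qquad
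\GW^\tJ_{[\beta]_\tJ}(\cO_\tJ^{w_0},\cO_\tJ^{w_0},\cO_\tJ^{s_1s_2})=1 .
\]
The first invariant vanishes because the three codimensions add up to $8$. The
second counts the lines in $\P^2$ that pass through two general points and meet a
general line. Hence the bound $2$ in Theorem~\ref{fstab} cannot be lowered to $1$.
\end{itemize}

\end{document}
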